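\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{leftmargin=*}
\setlist[itemize]{leftmargin=*}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
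\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\hL}{\widehat{\mathbb{L}}}

\begin{document}

\title[On Bogomolov--Sommese vanishing for liftable varieties]{On Bogomolov--Sommese vanishing for varieties liftable to the Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Bogomolov--Sommese vanishing theorem, for forms of degree less than $p-1$, on the special fibre of a smooth projective scheme over the Witt vectors. The line bundle is required to be positive on the generic fibre only. As an application, we show that a variety of dimension less than $p$ has no global vector fields if it has a lift to the Witt vectors whose generic fibre is of general type. For arbitrary degree and ramification we obtain a uniform bound on torsion.
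\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety, $D$ a simple normal crossings divisor, and $L$ a line bundle of Iitaka dimension $\kappa(L)$. In characteristic zero, the theorem of Bogomolov and Sommese (\cite{Bog78}, \cite[Corollary 6.9]{EV92}) asserts that
\begin{equation}\label{BS}
\rH^0(X,\Omega^i_X(\log D)\otimes L^{-1})=0
\end{equation}
for $i<\kappa(L)$. Unlike the other classical vanishing theorems, it needs neither ampleness nor nefness. This is why it applies to every variety of general type, where it shows that there are no vector fields.

Now let $k$ be an algebraically closed field of characteristic $p$, with ring of Witt vectors $W$ and truncations $W_n$. Over $k$ the theorem is false; Koll\'ar's proof of the irrationality of hypersurfaces \cite{Kol95} rests on its failure. On the other hand, if $(X,D)$ lifts to $W_2$ and $L$ is \emph{ample}, then the decomposition of the de Rham complex yields \eqref{BS} for $i<\min(\dim X,p)$. This is due to Deligne, Illusie and Raynaud \cite[Corollaire 2.8 and \S 4.2]{DI87}.

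That decomposition is by now well understood. It comes from a group action on the de Rham complex, found by Drinfeld and Bhatt--Lurie \cite{BL22}, and Petrov \cite{Pet23} showed that it does not extend to all degrees. Li and Mondal \cite{LM21} determined all endomorphisms of mod $p$ de Rham cohomology as a functor on smooth $W_n$-schemes. Their answer is the same for every $n\geq 2$, which led them to suggest that lifting beyond $W_2$ adds nothing functorial to the cohomology of the special fibre. This leaves the following questions.
\begin{enumerate}
\item Which vanishing theorems hold on a liftable variety for line bundles that are not ample?
\item Does a lift to all of $W$ have consequences for mod $p$ Hodge cohomology that cannot be drawn from its reduction modulo any $p^n$?
\end{enumerate}
The difficulty in (1) is that a big line bundle is ample only up to an effective divisor. In characteristic zero one resolves this divisor. Over $W$ it may have arbitrarily bad reduction, so that no resolution with good reduction exists. We settle (1) for the Bogomolov--Sommese theorem, for line bundles that lift, and the result gives a positive answer to (2).

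\subsection*{A first form of the Main Theorem}
Script letters denote objects over the base ring, and roman letters their special fibres. We write $\nu$ for the numerical dimension of a nef line bundle.

\begin{theorem}[Special case of Main Theorem \ref{main}]\label{mainintro}
Let $\cX$ be a connected smooth projective $W$-scheme, $\cD$ a relative simple normal crossings divisor, and $\cL$ a line bundle on $\cX$. Put $K=W[1/p]$. Assume that $\kappa(\cL_K)>i$, or that $\cL_K$ is nef with $\nu(\cL_K)>i$. If $i<p-1$, then
\[
\rH^0(X,\Omega^i_X(\log D)\otimes L^{-1})=0.
\]
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item There is no condition on $\dim X$ or on the base loci of the powers of $\cL$. The bound on $p$ depends on $i$ alone.
\item The hypothesis holds if $L$ is nef on the special fibre and $\nu(L)>i$. Indeed, nefness passes to the generic fibre and intersection numbers are constant.
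\item The theorem has no analogue over $W_n$, for any $n$. Bigness of $\cL_K$ means that $\cL^a\otimes\cA^{-1}$ has a section which is nonzero modulo $p$, for some $a>0$ and some ample $\cA$. In Proposition \ref{hilbert} such sections exist modulo every power of $p$, and the vanishing fails.
\item For surfaces liftable to $W_2$ and nef and big $L$, the vanishing with $D=0$ is in \cite[Corollaire 2.8]{DI87}. Further results on subsheaves of $\Omega^1$ are due to Langer \cite{Lan15a}, and to Kawakami \cite{Kaw22} for surface pairs whose log canonical divisor is not big. For recent work on Akizuki--Nakano vanishing see \cite{IY26}. For $i\geq2$, we do not know an earlier result that covers all nef and big $\cL$, even $\cL=\omega_{\cX/W}$.
\end{enumerate}
\end{remark}

The Main Theorem allows any $i$ and any finite extension $\cO_K$ of $W$. It says that the sections of $\Omega^i(\log\cD)\otimes\cL^{-1}$ modulo any power of $p$ are killed by an element of valuation at most
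\[
v(i!)+i\cdot v(\delta)+\frac{i}{p-1},
\]
where $\delta$ generates the different and $v(p)=1$.

\subsection*{Application to vector fields}
In characteristic $p$, a variety of general type can have a non-reduced automorphism group scheme. When the canonical bundle is ample and the dimension is at most $p$, a lift to $W_2$ excludes this by \cite{DI87}. The canonical bundle lifts whenever the variety does, so Theorem \ref{mainintro} lets us drop ampleness.

\begin{theorem}[see Corollaries \ref{vector fields} and \ref{aut}]\label{corintro}
Let $\cX$ be a connected smooth projective $W$-scheme of relative dimension less than $p$, whose generic fibre is of general type. Then $\rH^0(X,T_X)=0$, and the automorphism group scheme of $\cX$ is unramified over $W$.
\end{theorem}

\begin{corollary}\label{nonlift}
Let $X$ be a smooth projective variety over $k$ of dimension less than $p$, with nef and big canonical bundle. If $X$ has a nonzero vector field, then it has no smooth projective lift to $W$.
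\end{corollary}

\begin{remark}[What is not proved]
The best known case of question (1) asks for Kawamata--Viehweg vanishing, that is, for $\rH^j(X,L^{-1})=0$ when $L$ is nef and big and $j<\min(\dim X,p)$; see \cite[11.6 and 11.7]{EV92} and \cite{PP11}. We do not settle this. Our argument detects a class on a small affine open subset, so it does not see $\rH^j$ for $j>0$. We also do not know whether Theorem \ref{mainintro} holds for $i=p-1$, or for nef and big line bundles on $X$ that do not lift.
\end{remark}

\subsection*{Outline of the proof of Theorem \ref{mainintro}}
Let $\alpha$ be a section of $\Omega^i_X(\log D)\otimes L^{-1}$.
\begin{enumerate}
\item[(0)] Hyperplane sections and a Kawamata covering (Appendix \ref{appendix}) reduce us to the case where $\cL_K$ is big and $\cD=0$.
\item In Section \ref{forms} we attach to $\alpha$ a class $c(\alpha)$ in the degree $i$ \'etale cohomology of the geometric generic fibre, with coefficients in $\cL^{-1}\otimes\cO^+/p$. This is the antisymmetrization of Deligne--Illusie, carried out in the complex $\tOm$ of Bhatt--Morrow--Scholze \cite{BMS18}. From the restriction of $c(\alpha)$ to the tube of any nonempty open subset of $X$, one recovers $\alpha$ up to the factor $(\zeta_p-1)^i$.
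\item In Section \ref{covers} we show that, on a suitable tube, \emph{every} class of degree less than $\dim X$ with these coefficients is almost zero. We pull back to a cyclic cover of the generic fibre, where the twist by $\cL^{-1}$ becomes an eigenspace condition. The eigenspace vanishes by Artin's theorem and Scholze's primitive comparison theorem. The cover is singular and we never resolve it. Its reduction plays no role, because $c(\alpha)$ has already been constructed on $\cX$.
\item Since $(\zeta_p-1)^i$ is a proper divisor of $p$ when $i<p-1$, the two statements force $\alpha=0$. This is done in Section \ref{vanishing}.
\end{enumerate}

The principle that forms on the special fibre give \'etale classes surviving at the generic point goes back to Bloch--Kato \cite{BK86} and Bloch--Esnault \cite{BE96}. The closest precedent for step (1) is its prismatic version, for untwisted forms, due to Farb--Kisin--Wolfson \cite{FKW21}. The use of cyclic covers together with Artin vanishing is that of Esnault--Viehweg \cite{EV86}. The idea of deducing coherent vanishing in mixed characteristic from the topology of the generic fibre, through the sheaf $\cO^+/p$, is taken from Bhatt's Kodaira vanishing up to finite covers \cite{Bha20}.

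\section{From differential forms to the generic fibre}\label{forms}

In this section we construct the class $c(\alpha)$ and measure how much of $\alpha$ it retains. No positivity is used here.

\begin{notation}\label{notation}
Let $K$ be a finite extension of $W[1/p]$ of degree $e$, with uniformizer $\varpi$, and let $\delta\in\cO_K$ generate the different of $\cO_K/W$. Let $C$ be a completed algebraic closure of $K$, with valuation $v$ normalized by $v(p)=1$, and let $\fm\subset\cO_C$ be the maximal ideal. A module or an element is \emph{almost zero} if $\fm$ kills it. We fix a primitive $p$-th root of unity $\zeta_p\in C$ and put
\[
\pi\coloneqq\zeta_p-1,\qquad b(i)\coloneqq v(i!\,\delta^i\pi^i)=v(i!)+i\cdot v(\delta)+\frac{i}{p-1}.
\]

Throughout, $\cX$ is a connected smooth projective $\cO_K$-scheme of relative dimension $n$. Its geometric fibres are then irreducible. We write $\fX$ for the $p$-adic completion of $\cX_{\cO_C}$, and $\Omega^i_\fX$ for the sheaf of continuous $i$-forms over $\cO_C$. For an open subset $\fU\subset\fX$, the adic generic fibre is denoted by $\fU_\eta$. A line bundle $\cL$ on $\cX$ gives an invertible $\cO^+/p^N$-module $\cL\otimes\cO^+/p^N$ on the \'etale site of $\fX_\eta$. Cohomology of adic spaces means \'etale cohomology.
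\end{notation}

\subsection{The complex of Bhatt--Morrow--Scholze}
Let $\lambda$ be the projection from the pro-\'etale site of $\fX_\eta$ to the Zariski site of $\fX$. Consider the objects
\[
\cK\coloneqq R\lambda_*\widehat{\cO}^+,\qquad \tOm\coloneqq L\eta_\pi\cK
\]
of $D(\cO_\fX)$. We write $\hL$ for the $p$-completed cotangent complex. Since $\hL_{\cO_C/\mathbb{Z}_p}\simeq\cO_C\{1\}[1]$, the natural map $\hL_{\fX/\mathbb{Z}_p}\to\Omega^1_\fX$ is an isomorphism on $\cH^0$. We fix a trivialization of the Breuil--Kisin twist $\cO_C\{1\}$. What we need from \cite{BMS18} is the following.

\begin{theorem}[{\cite[Proposition 6.7, Lemma 6.9, Theorem 8.3, Corollary 8.13, Proposition 8.15]{BMS18}}]\label{BMS}
\leavevmode
\begin{enumerate}
\item There is an isomorphism $\hL_{\fX/\mathbb{Z}_p}[-1]\simeq\tau^{\leq1}\tOm$ in $D(\cO_\fX)$. In particular, it induces an isomorphism $\theta_1\colon\Omega^1_\fX\simeq\cH^1(\tOm)$.
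\item The complex $\tOm$ is a commutative ring object of $D(\cO_\fX)$, and the cup product extends $\theta_1$ to isomorphisms $\theta_i\colon\Omega^i_\fX\simeq\cH^i(\tOm)$ for all $i\geq0$.
\item For each $i\geq0$ there are maps $\tau^{\leq i}\tOm\to\tau^{\leq i}\cK\to\tau^{\leq i}\tOm$ in $D(\cO_\fX)$ whose composite is multiplication by $\pi^i$.
\end{enumerate}
\end{theorem}

The next lemma is where we use that $\fX$ descends to $\cO_K$. When $\cO_K=W$ it splits $\tau^{\leq1}\tOm$, just as a lift to $W_2$ splits the first truncation of the de Rham complex.

\begin{lemma}\label{splitting}
There is a map $\Omega^1_\fX\to\hL_{\fX/\mathbb{Z}_p}$ in $D(\cO_\fX)$ whose composite with the projection to $\Omega^1_\fX$ is multiplication by $\delta$.
\end{lemma}

\begin{proof}
As $k$ is perfect, $\hL_{W/\mathbb{Z}_p}=0$. Hence $\hL_{\cO_K/\mathbb{Z}_p}\simeq\Omega^1_{\cO_K/W}\simeq\cO_K/\delta$. Let $\fX_0$ be the $p$-adic completion of $\cX$. Its transitivity triangle reads
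\[
\cO_{\fX_0}/\delta\to\hL_{\fX_0/\mathbb{Z}_p}\to\Omega^1_{\fX_0/\cO_K}\xrightarrow{\ \partial\ }(\cO_{\fX_0}/\delta)[1].
\]
We have $\delta\partial=0$, because $\delta$ acts as zero on the target. Therefore multiplication by $\delta$ on $\Omega^1_{\fX_0/\cO_K}$ factors through $\hL_{\fX_0/\mathbb{Z}_p}$. Pull this factorization back along $h\colon\fX\to\fX_0$ and compose with the natural map $Lh^*\hL_{\fX_0/\mathbb{Z}_p}\to\hL_{\fX/\mathbb{Z}_p}$.
\end{proof}

\begin{proposition}\label{retract}
For each $i\geq0$ there are maps
\[
\Omega^i_\fX[-i]\xrightarrow{\ \sigma\ }\tau^{\leq i}\cK\xrightarrow{\ \rho\ }\Omega^i_\fX[-i]
\]
in $D(\cO_\fX)$ such that $\rho\sigma$ is multiplication by $i!\,\delta^i\pi^i$.
\end{proposition}

\begin{proof}
Lemma \ref{splitting} and Theorem \ref{BMS}(1) give a map $\sigma_1\colon\Omega^1_\fX[-1]\to\tOm$ that induces $\delta\theta_1$ on $\cH^1$. As in the proof of \cite[Th\'eor\`eme 2.1]{DI87}, form the composite
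\[
\sigma_i\colon\Omega^i_\fX[-i]\to(\Omega^1_\fX[-1])^{\otimes i}\xrightarrow{\sigma_1^{\otimes i}}\tOm^{\otimes^L i}\to\tOm.
\]
Here the first arrow sends $\omega_1\wedge\dots\wedge\omega_i$ to $\sum_{w\in S_i}\mathrm{sgn}(w)\,\omega_{w(1)}\otimes\dots\otimes\omega_{w(i)}$, and the last is the multiplication. By Theorem \ref{BMS}(2), the map $\sigma_i$ induces $i!\,\delta^i\theta_i$ on $\cH^i$, after a change of sign if necessary. Its source lies in $D^{\leq i}$, so it factors through $\tau^{\leq i}\tOm$. Using the maps of Theorem \ref{BMS}(3), define
\[
\sigma\colon\Omega^i_\fX[-i]\xrightarrow{\sigma_i}\tau^{\leq i}\tOm\to\tau^{\leq i}\cK,\qquad
\rho\colon\tau^{\leq i}\cK\to\tau^{\leq i}\tOm\to\cH^i(\tOm)[-i]\xrightarrow{\theta_i^{-1}}\Omega^i_\fX[-i].
\]
An endomorphism of $\Omega^i_\fX[-i]$ is determined by its effect on $\cH^i$. For $\rho\sigma$ that effect is $\pi^i\cdot i!\,\delta^i$.
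\end{proof}

\subsection{The class of a twisted form}
The maps $\sigma$ and $\rho$ are $\cO_\fX$-linear, so they can be twisted by a line bundle.

\begin{construction}\label{class}
Let $\cL$ be a line bundle on $\cX$ and let $N\geq1$. Write $M$ for the $\cO_\fX$-module obtained from $\cL^{-1}/p^N$ by pull-back. It is a perfect complex of Tor-amplitude $[-1,0]$. For every open $\fU\subset\fX$ we have
\[
\rH^i(\fU,\cK\otimes^LM)=\rH^i(\fU_\eta,\cL^{-1}\otimes\cO^+/p^N).
\]
This follows from the projection formula, the equality $\widehat{\cO}^+/p^N=\cO^+/p^N$, and the comparison of \'etale with pro-\'etale cohomology \cite[Lemma 4.2 and Corollary 3.17]{Sch13a}.

A section $\alpha\in\rH^0(\cX,\Omega^i_{\cX/\cO_K}\otimes\cL^{-1}/p^N)$ pulls back to an element of $\rH^i(\fX,\Omega^i_\fX[-i]\otimes^LM)$. Applying $\sigma$ and then $\tau^{\leq i}\cK\to\cK$, we obtain a class
\[
c(\alpha)\in\rH^i(\fX_\eta,\cL^{-1}\otimes\cO^+/p^N).
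\]
\end{construction}

\begin{proposition}\label{detect}
Let $\fU\subset\fX$ be open. If $c(\alpha)|_{\fU_\eta}$ is almost zero, then so is the section $i!\,\delta^i\pi^i\cdot\alpha|_\fU$ of $\Omega^i_\fX\otimes M$.
\end{proposition}

\begin{proof}
By the bound on the Tor-amplitude of $M$, the complex $(\tau^{>i}\cK)\otimes^LM$ lies in $D^{\geq i}$. Thus its cohomology on $\fU$ vanishes in degree $i-1$, and
\[
\rH^i(\fU,(\tau^{\leq i}\cK)\otimes^LM)\to\rH^i(\fU,\cK\otimes^LM)
\]
is injective. So $\sigma(\alpha)|_\fU$ is already almost zero in the source. Now apply $\rho$ and use Proposition \ref{retract}.
\end{proof}

\section{Cyclic covers of the generic fibre}\label{covers}

We now show that classes with coefficients in $\cL^{-1}\otimes\cO^+/p^N$ are almost zero on a tube when $\cL_K$ is big. We use the primitive comparison theorem in the following form. It is essential that smoothness is not assumed.

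\begin{theorem}[{Scholze, \cite[Theorem 3.17]{Sch13b}}]\label{primitive}
Let $Y$ be a proper $C$-scheme, with associated adic space $Y^{\mathrm{ad}}$. For all $i$, the natural map
\[
\rH^i_{\text{\rm\'et}}(Y,\mathbb{F}_p)\otimes_{\mathbb{F}_p}\cO_C/p\to\rH^i(Y^{\mathrm{ad}},\cO^+/p)
\]
has almost zero kernel and cokernel.
\end{theorem}

Here we have identified the $\mathbb{F}_p$-cohomology of $Y$ with that of $Y^{\mathrm{ad}}$ by \cite[Theorem 3.7.2]{Hub96}.

\begin{construction}\label{cyclic}
Let $\cL$ be a line bundle on $\cX$ such that $\cL_K$ is big, and let $A$ be a very ample line bundle on $\cX_K$. By Kodaira's lemma, $\cL_K^a\otimes A^{-1}$ has a nonzero section for all large $a$. Choose such an $a>1$ prime to $p$. Multiplying by a nonzero section of $A$, we get a section $s$ of $\cL_K^a$ whose non-vanishing locus
\[
j\colon V\hookrightarrow\cX_C
\]
is affine. The special fibre $X$ is the prime divisor cut out by $\varpi$. So after scaling $s$ by a power of $\varpi$, we may assume that $s\in\rH^0(\cX,\cL^a)$ and that $s$ is nonzero on $X$. Let $\fU\subset\fX$ be the open subset where $s$ generates $\cL^a$. It is nonempty.

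Let
\[
g\colon Y\coloneqq\mathrm{Spec}_{\cX_C}\Big(\bigoplus_{l=0}^{a-1}\cL_C^{-l}\Big)\to\cX_C
\]
be the cyclic cover defined by $s$. We do not normalize it. It carries a section $t$ of $g^*\cL_C$ with $t^a=g^*s$, and an action of $G\coloneqq\mu_a(C)$ with $\gamma^*t=\gamma t$.

Let $\mathbb{F}_q\subset\cO_C/p$ be the finite field generated by the $a$-th roots of unity, and let $\chi$ denote the inclusion $G\to\cO_C^\times$ as well as its reduction $G\to\mathbb{F}_q^\times$. For a module $P$ over $\cO_C$ or $\mathbb{F}_q$ with a linear action of $G$, we write $P^\chi$ for the $\chi$-eigenspace. As $a$ is invertible, $P^\chi$ is a functorial direct summand of $P$.
\end{construction}

\begin{lemma}\label{eigenspace}
For $i<n$ and $N\geq1$, the module $\rH^i(Y^{\mathrm{ad}},\cO^+/p^N)^\chi$ is almost zero.
\end{lemma}

\begin{proof}
Over $V$ the map $g$ is a $G$-torsor, so $(g_*\mathbb{F}_q)^\chi$ restricts there to a local system $\mathcal{F}$ of rank one. A geometric point outside $V$ has a single preimage in $Y$. At such a point $G$ acts trivially on the stalk of $g_*\mathbb{F}_q$, whereas $\chi$ is nontrivial. Hence $(g_*\mathbb{F}_q)^\chi=j_!\mathcal{F}$, and since $g$ is finite,
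\[
\rH^i_{\text{\'et}}(Y,\mathbb{F}_q)^\chi=\rH^i_c(V,\mathcal{F}).
\]
The variety $V$ is smooth of dimension $n$ in characteristic zero, so this group is dual to $\rH^{2n-i}_{\text{\'et}}(V,\mathcal{F}^\vee)$. As $V$ is affine and $2n-i>n$, it is zero by Artin's vanishing theorem.

The map in Theorem \ref{primitive} is $G$-equivariant, and the $\chi$-eigenspace of its source is $\rH^i_{\text{\'et}}(Y,\mathbb{F}_q)^\chi\otimes_{\mathbb{F}_q}\cO_C/p=0$. This proves the case $N=1$. The general case follows by induction from the equivariant exact sequences
\[
0\to\cO^+/p^{N-1}\xrightarrow{\ p\ }\cO^+/p^N\to\cO^+/p\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{dies}
In the situation of Construction \ref{cyclic}, let $i<n$ and $N\geq1$. Then every class $x\in\rH^i(\fX_\eta,\cL^{-1}\otimes\cO^+/p^N)$ has almost zero restriction to $\fU_\eta$.
\end{proposition}

\begin{proof}
Since $\cX$ is proper, $\fX_\eta=\cX_C^{\mathrm{ad}}$. In terms of a local generator of $\cL$ on $\fX$, the section $t$ is a function whose $a$-th power lies in $\cO^+$. So it lies in $\cO^+$ itself, and multiplication by $t$ defines a map of sheaves
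\[
g^*\cL^{-1}\otimes\cO^+/p^N\to\cO^+/p^N
\]
on $Y^{\mathrm{ad}}$. The class $g^*x$ is $G$-invariant and $\gamma^*t=\gamma t$. Therefore $t\cdot g^*x$ lies in $\rH^i(Y^{\mathrm{ad}},\cO^+/p^N)^\chi$, and it is almost zero by Lemma \ref{eigenspace}.

On $U'\coloneqq g^{-1}(\fU_\eta)$ the function representing $t$ is a unit of $\cO^+$, because its $a$-th power is. Hence $(g^*x)|_{U'}$ is almost zero. Finally, $U'\to\fU_\eta$ is finite \'etale of degree $a$. Pull-back followed by the trace is multiplication by the unit $a$, so $x|_{\fU_\eta}$ is almost zero.
\end{proof}

\section{The vanishing theorem}\label{vanishing}

In this section we combine Propositions \ref{detect} and \ref{dies}. We then show that the hypothesis on the generic fibre cannot be checked modulo powers of $p$.

\subsection{Bounding the torsion}
We keep Notation \ref{notation}.

\begin{theorem}[Main Theorem]\label{main}
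Let $\cD\subset\cX$ be a relative simple normal crossings divisor, $\cL$ a line bundle on $\cX$, and $i\geq0$. Assume that $\kappa(\cL_K)>i$, or that $\cL_K$ is nef with $\nu(\cL_K)>i$. Put
\[
\cE\coloneqq\Omega^i_{\cX/\cO_K}(\log\cD)\otimes\cL^{-1}.
\]
Then for every $m\geq1$, the module $\rH^0(\cX,\cE/\varpi^m)$ is killed by $\varpi^{\lfloor e\cdot b(i)\rfloor}$.
\end{theorem}

When $\cO_K=W$ and $i<p-1$, we have $e=1$ and $b(i)=i/(p-1)<1$. So the case $m=1$ gives Theorem \ref{mainintro}.

\begin{definition}
Let $r\geq1$. A \emph{primitive section of level $r$} of $\cE$ is a global section of $\cE/\varpi^r$ whose reduction modulo $\varpi$ is nonzero.
\end{definition}

An element of $\rH^0(\cX,\cE/\varpi^m)$ with annihilator $(\varpi^r)$, $r\geq1$, lies in the subsheaf $\varpi^{m-r}\cE/\varpi^m\simeq\cE/\varpi^r$, and there it is primitive. Thus Theorem \ref{main} says that a primitive section of level $r$ can exist only if $r\leq e\cdot b(i)$. We first check that such a section survives on a general hyperplane section.

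\begin{lemma}\label{cutting}
In the situation of Theorem \ref{main}, let $\alpha$ be a primitive section of level $r$, and suppose that $n>i+1$. Then there is a connected divisor $\cH\subset\cX$, smooth over $\cO_K$, with the following properties.
\begin{enumerate}
\item The divisor $\cH+\cD$ has relative simple normal crossings.
\item The image of $\alpha$ in $\Omega^i_{\cH/\cO_K}(\log\cD|_\cH)\otimes\cL^{-1}/\varpi^r$ is primitive.
\item The line bundle $\cL|_\cH$ satisfies the hypothesis of Theorem \ref{main}.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a very ample line bundle $\cA$ on $\cX$ such that all sections of $\cA|_X$ lift to $\cX$, and let $P$ be the projective space over $\cO_K$ parametrizing its divisors.

We begin with an observation, valid on either geometric fibre. Suppose we are given a nonempty open condition on pairs consisting of a point $x$ and a hyperplane in the tangent space at $x$. Then a general member $H$ of the linear system has a smooth point $x$ such that $(x,T_xH)$ satisfies the condition. Indeed, the variety of pairs $(x,H)$ with $x\in H$ is irreducible and surjects onto the linear system. The pairs in question form an open subset of it, which is nonempty by very ampleness.

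A nonzero alternating $i$-form on an $n$-dimensional vector space is nonzero on some hyperplane, as $i\leq n-1$. By the observation, $\alpha\bmod\varpi$ has nonzero restriction to a general member of $P_k$. By Bertini's theorem, a general member is also smooth and transverse to the strata of $D$. It is connected because $n\geq2$. So there is a nonempty open $P_0\subset P_k$ such that every $\cH\in P(\cO_K)$ reducing into $P_0$ is connected and smooth, and satisfies (1) and (2).

If $\cL_K$ is nef with $\nu(\cL_K)>i$, then $\cL_K^{i+1}\cdot\cA_K^{n-i-1}>0$, and (3) holds for every such $\cH$. If $\kappa(\cL_K)>i$, then some power of $\cL_K$ defines a rational map whose differential has rank at least $i+1$ at a general point. As $i+1\leq n-1$, this remains true on some tangent hyperplane. By the observation, (3) holds for the members of a nonempty open subset of $P_{\overline K}$. The points of $P(\cO_K)$ reducing into $P_0$ form a nonempty $p$-adically open set. They are therefore Zariski dense in $P_{\overline K}$, and one of them satisfies (3).
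\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha$ be a primitive section of level $r$. We must show that $r/e\leq b(i)$.

Step 1: we may assume that $\cL_K$ is big and $i<n$. The hypothesis implies $n\geq i+1$, and by Lemma \ref{cutting} we can lower the dimension until $n=i+1$. In that dimension both forms of the hypothesis imply bigness.

Step 2: we may also assume that $\cD=0$. Choose $d$ prime to $p$ and so large that $\cL^d(-\cD)$ is big on the generic fibre. By Proposition \ref{kawamata} there is a finite surjective map $f\colon\cX'\to\cX$ from a connected smooth projective $\cO_K$-scheme, \'etale over a dense open subset of $X$, such that $f^*\cD=d\cD'$ with $\cD'$ a relative simple normal crossings divisor. Put $\cL'\coloneqq(f^*\cL)(-\cD')$. Its $d$-th power is $f^*(\cL^d(-\cD))$, so $\cL'_K$ is big. The maps
\[
f^*\Omega^i_{\cX/\cO_K}(\log\cD)\to\Omega^i_{\cX'/\cO_K}(\log\cD')\to\Omega^i_{\cX'/\cO_K}(\cD')
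\]
are isomorphisms at the generic point of $X'$. So they take $\alpha$ to a primitive section of level $r$ of $\Omega^i_{\cX'/\cO_K}\otimes\cL'^{-1}$.

Step 3: the conclusion. Choose $N$ with $eN\geq r$, and consider
\[
\beta\coloneqq\varpi^{eN-r}\alpha\in\rH^0(\cX,\Omega^i_{\cX/\cO_K}\otimes\cL^{-1}/p^N).
\]
Let $\fU$ be as in Construction \ref{cyclic}. By Proposition \ref{dies}, the class $c(\beta)$ is almost zero on $\fU_\eta$. By Proposition \ref{detect}, the ideal $i!\,\delta^i\pi^i\fm$ kills $\beta|_\fU$.

Since $X$ is integral, it has a closed point at which neither $s$ nor $\alpha$ vanishes. Near the corresponding point of $\fU$, the section $\alpha$ is part of a basis modulo $\varpi^r$. Hence the annihilator of $\beta|_\fU$ in $\cO_C$ is exactly $\varpi^r\cO_C$. We obtain $i!\,\delta^i\pi^i\fm\subset\varpi^r\cO_C$. As $\fm$ contains elements of arbitrarily small valuation, this means that $b(i)\geq r/e$.
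\end{proof}

\begin{remark}
The generic fibre has $\rH^0(\cX_K,\cE_K)=0$, since otherwise there would be primitive sections of every level. So $\rH^0(\cX,\cE/\varpi^m)$ is the $\varpi^m$-torsion of $\rH^1(\cX,\cE)$. In these terms, Theorem \ref{main} bounds the exponent of the torsion in $\rH^1(\cX,\cE)$, independently of $(\cX,\cD,\cL)$.
\end{remark}

\subsection{Truncated Witt vectors do not suffice}
For big $\cL_K$, our proof rests on a single section of $\cL^a\otimes\cA^{-1}$ that is nonzero modulo $p$. One may ask whether it is enough to have such a section modulo $p^2$, as \cite{DI87} and \cite{LM21} would suggest, or modulo some higher power of $p$. Hilbert modular surfaces show that it is not. The jump in positivity of their automorphic line bundles at inert primes is well known, and we claim no novelty for it; see \cite{Lan15b} for examples of this kind.

\begin{proposition}\label{hilbert}
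For every $p>2$ there are a connected smooth projective $W$-scheme $\cX$ of relative dimension two, a relative simple normal crossings divisor $\cD$, a line bundle $\cL$ and an ample line bundle $\cA$ with the following properties.
\begin{enumerate}
\item For every $m\geq1$ there are an integer $a>0$ prime to $p$ and a section of $\cL^a\otimes\cA^{-1}$ over $\cX_{W_m}$ that is nonzero modulo $p$.
\item $\rH^0(X,\Omega^1_X(\log D)\otimes L^{-1})\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a real quadratic field in which $p$ is inert. Take a connected component of the moduli scheme over $W$ of polarized abelian surfaces with multiplication by its ring of integers, at a neat level prime to $p$. Let $\cX$ be a smooth projective toroidal compactification whose boundary $\cD$ has relative simple normal crossings \cite{Rap78}. The Hodge bundle is a sum $\omega_1\oplus\omega_2$ of line bundles. We use three standard facts, collected in \cite[\S\S 2--3]{TX16}.
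\begin{itemize}
\item The Kodaira--Spencer map gives $\Omega^1_{\cX/W}(\log\cD)\simeq\omega_1^2\oplus\omega_2^2$.
\item A power of $\omega_1\otimes\omega_2$ is pulled back from an ample bundle on the minimal compactification \cite{Cha90}. In particular $\omega_1\otimes\omega_2$ is big on $X$.
\item A partial Hasse invariant \cite{Gor01} gives a nonzero section of $\omega_1^p\otimes\omega_2^{-1}$ on $X$.
\end{itemize}
Put $\cL=\omega_1^2$, and let $\cA$ be any ample line bundle. The first fact gives (2). The other two show that $\omega_1^{p+1}$, and hence $L$, is big on $X$.

So $\cL^c\otimes\cA^{-1}$ has a nonzero section $u$ on $X$ for some $c>0$. Two local lifts of $u$ have the same $p^l$-th power modulo $p^{l+1}$. For $l\geq m$, these powers therefore glue to a section of $\cL^{cp^l}\otimes\cA^{-p^l}$ on $\cX_{W_m}$. If $l$ is large, then $\cL\otimes\cA^{p^l-1}$ has a section on $\cX$ that is nonzero modulo $p$. The product of the two sections proves (1), with $a=cp^l+1$.
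\end{proof}

\section{Application to vector fields}

We apply the Main Theorem to the log canonical bundle. The link is the isomorphism
\begin{equation}\label{contraction}
T_{\cX/\cO_K}(-\log\cD)\simeq\Omega^{n-1}_{\cX/\cO_K}(\log\cD)\otimes\big(\omega_{\cX/\cO_K}(\cD)\big)^{-1}
\end{equation}
given by contraction. We assume $n\geq1$.

\begin{corollary}\label{vector fields}
Suppose that $\cO_K=W$ and $n<p$.
\begin{enumerate}
\item Let $\cD$ be a relative simple normal crossings divisor such that $\omega_{\cX_K}(\cD_K)$ is big. Then $\rH^0(X,T_X(-\log D))=0$.
\item Suppose that $\cX_K$ is of general type. Let $\cY$ be a connected smooth projective $W$-scheme of any dimension, and let $f\colon\cY\to\cX$ be a $W$-morphism that is dominant and separable on special fibres. Then $\rH^0(Y,f^*T_X)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $n-1<p-1$, part (1) follows from \eqref{contraction} and Theorem \ref{mainintro}. In (2), separability gives an injection
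\[
f^*T_X\simeq f^*\Omega^{n-1}_X\otimes f^*\omega_X^{-1}\hookrightarrow\Omega^{n-1}_Y\otimes f^*\omega_X^{-1}.
\]
The map $f$ is smooth at the generic point of $Y$, so $f_K$ is dominant and $\kappa(f_K^*\omega_{\cX_K})=n$. Now apply Theorem \ref{mainintro} to $\cY$ with $i=n-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonlift}]
Suppose that $\cX$ is a smooth projective lift of $X$ to $W$. Then $\omega_{\cX_K}$ is nef and has the same positive top self-intersection as $\omega_X$. So it is big, and Corollary \ref{vector fields}(1) gives $\rH^0(X,T_X)=0$.
\end{proof}

Without the restrictions on $n$ and $K$, we still get a bound on the infinitesimal part of the automorphism group scheme.

\begin{corollary}\label{aut}
Let $K$ be arbitrary, and suppose that $\cX_K$ is of general type. Then the conormal module of the identity section of $\mathrm{Aut}_{\cX/\cO_K}$ is killed by $\varpi^{\lfloor e\cdot b(n-1)\rfloor}$. In particular:
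\begin{enumerate}
\item if $\mu_{p^l}$ is a closed subgroup scheme of $\mathrm{Aut}_{\cX/\cO_K}$, then $l\leq b(n-1)$;
\item if $\cO_K=W$ and $n<p$, then $\mathrm{Aut}_{\cX/W}$ is unramified over $W$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\cX$ is flat and projective, $\mathrm{Aut}_{\cX/\cO_K}$ is a separated group scheme, locally of finite type. Its conormal module $Q$ is finitely generated. Evaluating the functor on the split square-zero extension $\cO_K\oplus\cO_K/\varpi^m$ gives
\[
\mathrm{Hom}_{\cO_K}(Q,\cO_K/\varpi^m)=\rH^0(\cX,T_{\cX/\cO_K}/\varpi^m).
\]
By \eqref{contraction} and Theorem \ref{main}, these modules are killed by $\varpi^{\lfloor e\cdot b(n-1)\rfloor}$ for all $m$. Hence so is $Q$. For (1), the conormal module $\cO_K/p^l$ of $\mu_{p^l}$ is a quotient of $Q$. For (2), we get $Q=0$, and the sheaf of differentials of a group scheme is the pull-back of its conormal module.
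\end{proof}

\appendix
\section{Kawamata coverings over a discrete valuation ring}\label{appendix}

We check that Kawamata's covering construction, as presented in \cite[\S 3]{EV92}, works over $\cO_K$ for degrees prime to $p$.

\begin{proposition}\label{kawamata}
Let $\cD\subset\cX$ be a relative simple normal crossings divisor, and let $d\geq1$ be prime to $p$. Then there is a finite flat surjective map $f\colon\cX'\to\cX$, with $\cX'$ connected, smooth and projective over $\cO_K$, which has the following properties. It is \'etale over a dense open subset of $X$, and $f^*\cD=d\cD'$ for a relative simple normal crossings divisor $\cD'$.
\end{proposition}

\begin{proof}
Write $\cD=\sum_j\cD_j$ as a sum of smooth components. Choose a line bundle $\cA$ so ample that each $\cA^d(-\cD_j)$ is very ample and all its sections on $X$ lift to $\cX$. By Bertini's theorem on $X$, we can choose members $\cH_{j,1},\dots,\cH_{j,n}$ of $|\cA^d(-\cD_j)|$ such that
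\[
\mathcal{B}\coloneqq\cD+\sum_{j,l}\cH_{j,l}
\]
has relative simple normal crossings. Let $u_{j,l}$ be a section of $\cA^d$ with divisor $\cD_j+\cH_{j,l}$. Extracting $d$-th roots of all the $u_{j,l}$ defines a finite \'etale cover of $\cX\setminus\mathcal{B}$. Let $\cX''$ be the normalization of $\cX$ in this cover.

Fix a closed point $x\in X$ and trivialize $\cA$ near $x$. Suppose that $x\in\cD_j$. At most $n$ components of $\mathcal{B}$ pass through $x$, so one of the $\cH_{j,l}$ does not, say $\cH_{j,1}$. Replacing $u_{j,l}$ by $u_{j,l}/u_{j,1}$ for $l\geq2$ does not change the \'etale cover. After doing this for all such $j$, each radicand $w$ is either a unit or a local equation of a component of $\mathcal{B}$ through $x$, and each such component occurs exactly once.

The algebra $\bigotimes_w\cO_\cX[z_w]/(z_w^d-w)$ is therefore smooth over $\cO_K$ above a neighbourhood of $x$. Being normal and finite over $\cO_\cX$, it defines $\cX''$ there. In this description, the pull-back of $\cD_j$ is $d$ times the coordinate hyperplane $z_w=0$ with $w=u_{j,1}$. Since $\cX$ is proper, these neighbourhoods cover it. Any connected component $\cX'$ of $\cX''$ now has the required properties.
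\end{proof}

\end{document}
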